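\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Pro}[1]{\mathbf{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Near-Optimal Packing of Spanning Trees\\ and Matroid Bases in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing spanning trees into a weighted graph is a classical problem of combinatorial optimisation. Its optimum, the strength of the graph, measures how cheaply the graph can be broken into pieces. Approximation schemes for this problem have been known for thirty years. They rely on multiplicative weights, push-relabel or uniform sampling, and on sparse graphs they all lose logarithmic factors.

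We remove these factors. For every fixed $\eps>0$ we give randomised algorithms that, in $O(m)$ expected time on any weighted graph with $m$ edges, draw a spanning tree from a $(1+\eps)$-optimal fractional packing, and find a partition of the vertices that attains the strength up to a factor $1+\eps$. For an arbitrary matroid on $m$ elements the same algorithms make $O(m)$ independence queries, which is optimal. The method is to insert random elements greedily into a sequence of independent sets, contract one of these sets at a random moment, and repeat. No element is ever exchanged or reweighted according to its load.

\vspace{0.5cm}
\textbf{Keywords:} tree packing, network strength, matroids, linear-time algorithms
\end{abstract}

\section{Introduction}

How many spanning trees fit into a graph with given edge capacities? This question underlies the analysis of network vulnerability~\cite{Cun85}, Karger's minimum cut algorithm~\cite{Kar00}, and the rounding of linear programs for network design~\cite{CQT21}. Many of its applications need only the value of the packing, or a few trees drawn from it at random. The known approximation schemes nevertheless satisfy all the capacity constraints simultaneously, and the exponential potential or union bound that achieves this costs a factor of $\log n$. A minimum cut can now be found in linear time~\cite{GH26}, but it determines the value of the packing only up to a factor of two. It is natural to ask whether linear time suffices for every factor greater than one. We show that it does.

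\subsection{Packings and Strength}

Let $M$ be a matroid of rank $r\ge1$ on a set $E$ of $m$ elements with positive weights $w_e$, and let $\rk$ be its rank function. A \emph{fractional packing} assigns a number $y_B\ge0$ to every base $B$ so that $\sum_{B\ni e}y_B\le w_e$ for all $e\in E$. Its \emph{value} is $\sum_B y_B$. After normalisation, a packing of value $s$ is the same as a random base $B$ with
\[
\Pro{e\in B}\le w_e/s\qquad\text{for every } e\in E.
\]
For a set $Z\subseteq E$ with $\rk(Z)<r$, we define its \emph{ratio}, and then the \emph{strength} of $M$, by
\[
\phi(Z)\triangleq\frac{w(E\setminus Z)}{r-\rk(Z)},\qquad\qquad \sigma\triangleq\min_{Z:\ \rk(Z)<r}\phi(Z).
\]
Every base has at least $r-\rk(Z)$ elements outside $Z$, so no packing has value greater than $\sigma$. By the theorems of Nash-Williams, Tutte and Edmonds~\cite{NW61,Tut61,Edm65}, the value $\sigma$ is attained.

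Our main example is the graphic matroid of a connected graph with $n$ vertices. Here $r=n-1$, the bases are the spanning trees, and $\sigma$ is the minimum of $w(\partial\mathcal P)/(|\mathcal P|-1)$ over partitions $\mathcal P$ of the vertices into at least two parts, where $\partial\mathcal P$ is the set of edges between different parts. If $\lambda$ is the weight of a minimum cut, then $\lambda/2\le\sigma\le\lambda$.

\subsection{Our Results}

Our first result is a sampler for a near-optimal packing.

\begin{theorem}\label{thm:sample}
There is a randomised algorithm that, given a weighted matroid and $\eps\in(0,1]$, returns a base $B$ such that:
\begin{enumerate}
\item $\Pro{e\in B}\le(1+\eps)\cdot w_e/\sigma$ for every $e\in E$;
\item the expected number of independence queries is $O(m+r/\eps^{10})$.
\end{enumerate}
For the spanning trees of a connected weighted graph, the algorithm runs in $O(m+n/\eps^{10})$ expected time.
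\end{theorem}

Thus the distribution of $B$ is a packing of value $\sigma/(1+\eps)$, and the algorithm does not need to know $\sigma$. Some implicit description of the packing is unavoidable. If two paths of $n/2$ very heavy edges are joined by $k$ edges of weight one, then $\sigma=k$ and every tree has $y_B\le1$. A list of the trees in a packing of value $k/2$ therefore has length $\Omega(kn)$.

Our second result approximates the value of the packing and finds a matching dual solution.

\begin{theorem}\label{thm:strength}
There is a randomised algorithm that, given a weighted matroid and $\eps\in(0,1]$, returns a set $Z$ with $\rk(Z)<r$, together with $\phi(Z)$, such that:
\begin{enumerate}
\item $\phi(Z)\le(1+\eps)\cdot\sigma$ with probability at least $0.99$;
\item the expected number of independence queries is $O(m/\eps+r/\eps^{11})$.
\end{enumerate}
For a connected weighted graph, the algorithm returns a partition of the vertices and runs in $O(m/\eps+n/\eps^{11})$ expected time.
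\end{theorem}

For fixed $\eps<1$ both query bounds are optimal. Consider a matroid of rank two with unit weights and two parallel classes, the smaller of which has $k\in\{1,2\}$ randomly placed elements. Its strength is $k$, and only queries on pairs carry information. Hence finding a base, or distinguishing $k=1$ from $k=2$, takes $\Omega(m)$ queries. We have not optimised the powers of $1/\eps$.

Theorem~\ref{thm:sample} has two immediate applications. First, a point $x$ of the base polytope, used as a weight vector on its support, has strength one. So $x$ can be rounded, with linearly many queries, to a base that contains each $e$ with probability at most $(1+\eps)x_e$. The expected cost of this base is at most $(1+\eps)\,c^{\intercal}x$ for all non-negative cost vectors $c$ at once. Second, a cut of weight $\alpha\lambda$ contains at most $2(1+\eps)\alpha$ edges of the sampled tree in expectation. For $\eps=1/4$, the tree therefore crosses a given minimum cut at most twice with probability at least $1/4$.

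\subsection{Related Work}

Polynomial-time exact algorithms for the strength and for optimal packings are due to Cunningham~\cite{Cun85}, Barahona~\cite{Bar95}, and Gabow and Manu~\cite{GM98}. Exact tree packing in almost-linear time was announced recently~\cite{arX26a}.

Approximation schemes begin with Plotkin, Shmoys and Tardos~\cite{PST95} and Young~\cite{You95}, who repeatedly add a minimum spanning tree with respect to the current loads. This greedy packing is studied further in~\cite{TK00,AK25}. Chekuri and Quanrud~\cite{CQ17} obtain running time $\widetilde O(m/\eps^2)$ for weighted graphs, where $\widetilde O$ hides polylogarithmic factors. Karger~\cite{Kar98} shows that a random sample of $O(r\log r/\eps^2)$ elements per $r\sigma$ units of weight preserves the strength of a matroid. Quanrud~\cite{Qua24} combines sampling with push-relabel and obtains bounds of the form $\widetilde O(m+r\cdot\poly(1/\eps))$ for matroids and graphs. These results have a better dependence on $\eps$ than ours, and the deterministic ones certify their output. Sampling can also absorb their logarithmic factors when the input is dense enough. To our knowledge, however, no earlier approximation scheme for the strength takes linear time on all graphs, or linearly many queries on all matroids.

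Gholami and Hajiaghayi~\cite{GH26} find a minimum cut in deterministic linear time, and linear-time algorithms for all minimum cuts and for cuts that cross a given tree at most twice appear in~\cite{arX26b}. These results concern partitions into two parts, whereas a partition attaining the strength may have any number of parts. Combining Theorem~\ref{thm:sample} with~\cite{arX26b} gives another, randomised, linear-time minimum cut algorithm; that bound is of course not new.

Several ingredients of our algorithm are classical. Greedy sequences of forests are the sparse certificates of Nagamochi and Ibaraki~\cite{NI92}, extended to matroids in~\cite{Kar98}. Contracting them repeatedly is the idea behind Matula's approximation of edge connectivity~\cite{Mat93}. The second part of Lemma~\ref{lem:round} is a variant of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}, and random thresholds are familiar from low-diameter decompositions~\cite{LS93}. The main new ingredient is Lemma~\ref{lem:count}, which charges the use of an element to the event that it becomes spanned.

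\subsection{Organisation}

Section~\ref{sec:pre} fixes the notation and the model. Section~\ref{sec:sample} describes and analyses the sampler for a general matroid, and Section~\ref{sec:strength} uses it to approximate the strength. Section~\ref{sec:graph} implements both algorithms for graphs in linear time.

\section{Preliminaries}\label{sec:pre}

We write $[k]=\{1,\ldots,k\}$, and $\cl(X)$ for the closure of $X$, that is, the set of elements spanned by $X$. Replacing $Z$ by $\cl(Z)$ does not increase $\phi(Z)$. The greedy algorithm finds a base of minimum or maximum weight with $m$ independence queries.

For matroids we count only independence queries. For graphs we use the standard randomised word RAM. Words have $\Omega(\log(m/\eps))$ bits, the weights are positive integers that fit in a word, and arithmetic on $O(1)$ words takes constant time. A uniform integer from a given range can then be generated in constant expected time. Parallel edges are allowed.

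Throughout the paper we set
\[
q\triangleq\lceil 100/\eps\rceil .
\]
The following standard rounding lets us assume that the weights are small integers.

\begin{lemma}\label{lem:weights}
From one maximum-weight base we can compute a number $\kappa>0$ and integers $0\le w'_e\le 2qm^3$, whose ratios $\phi'$ and strength $\sigma'$ satisfy the following:
\begin{enumerate}
\item $w'_e\le\kappa w_e$ for all $e$, and $(1-1/q)\,\kappa\sigma\le\sigma'\le\kappa\sigma$;
\item if $\phi'(Z)<2\sigma'$, then $(1-1/q)\,\kappa\,\phi(Z)\le\phi'(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the smallest weight in a maximum-weight base. Every $Z$ with $\rk(Z)<r$ misses an element of this base, so $w(E\setminus Z)\ge\beta$. The elements heavier than $\beta$ have rank less than $r$, so $\sigma\le m\beta$. Put $\kappa=qm/\beta$ and $w'_e=\min\{\lfloor\kappa w_e\rfloor,\,2qm^2r\}$. Then $w'\le\kappa w$, and hence $\sigma'\le\kappa\sigma$.

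If some $e\notin Z$ has $w'_e=2qm^2r$, then $\phi'(Z)\ge2qm^2\ge2\kappa\sigma\ge2\sigma'$. Otherwise
\[
w'(E\setminus Z)\ge\kappa\, w(E\setminus Z)-m\ge(1-1/q)\,\kappa\, w(E\setminus Z).
\]
Both statements follow from these two cases.
\end{proof}

We delete the elements with $w'_e=0$. The maximum-weight base survives, so the rank does not change. Neither does $\sigma'$, since removing elements of weight zero from $Z$ cannot increase $\phi'(Z)$. From now on we write $w$ and $\sigma$ for the rounded weights and their strength, and we return to the original weights only in the proofs of the two theorems. Let $U\triangleq w(E)$, and note that $\sigma\le\phi(\emptyset)\le U$.

\section{Sampling from a Near-Optimal Packing}\label{sec:sample}

A small example shows what the sampler has to avoid. Take two cycles of length $n/2$ with unit weights, and join them by a perfect matching of total weight one. The strength is close to one, so a good random tree uses only about one matching edge. Suppose that we draw edges in proportion to their weights and keep each edge that closes no cycle. It takes about $n\log n$ draws to see almost every cycle edge, and by then we have kept about $\log n$ matching edges. We could stop after $O(n)$ draws, contract what we have and start again, but then each of the $\log n$ restarts would pay for the matching anew.

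Our remedy is to build many forests from the same draws and to contract only one of them. A light edge between distant vertices enters one of the first forests, and a random forest is unlikely to be among those. We will show that, up to a small error, an edge pays only in the round that merges its endpoints, which happens once.

\subsection{Algorithm Description}

The algorithm consists of an \textsc{Initialisation} step followed by rounds of a \textsc{Contraction} step. It maintains an independent set, which is denoted by $X_j$ at the start of round $j$. An element is \emph{live} if this set does not span it, and \emph{dead} otherwise. We write
\[
A_j\triangleq E\setminus\cl(X_j),\qquad W_j\triangleq w(A_j),\qquad r_j\triangleq r-|X_j| .
\]
When $r_j=0$ the algorithm returns $B=X_j$, and we set $A_{j'}=\emptyset$ and $r_{j'}=0$ for all $j'\ge j$.

\medskip
\textbf{The \textsc{Initialisation} step:} For each $c\in\{1,2\}$ and $e\in E$, draw $R^c_e\in[U]$ uniformly and independently, and give $e$ the label $Y^c_e=\lceil R^c_e/w_e\rceil$. Let $B^c$ be a base of minimum total label under $Y^c$, and let $\ell_c$ be this total. Put $\ell=\max\{\ell_1,\ell_2\}$, and let $B^\star$ be the one of $B^1,B^2$ with the smaller total. An element is \emph{heavy} if
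\[
w_e>4qrU/\ell .
\]
Let $X_1$ be a maximal independent set of heavy elements, chosen greedily in a fixed order. The base $B^\star$ does not influence the output. It serves in the analysis, and as a data structure in Section~\ref{sec:graph}.

\medskip
\textbf{The \textsc{Contraction} step:} In round $j=1,2,\ldots$, put
\[
J_j\triangleq2(q+j)^2,\qquad\Delta_j\triangleq(q+1)\,r_j,
\]
and choose $i\in[J_j^2]$ and $u\in\{0,\ldots,J_j-1\}$ uniformly and independently. Start with empty sets $F_1,F_2,\ldots$ and perform $(i+u)\Delta_j$ independent \emph{steps}. A step does nothing with probability $1-1/q$. Otherwise it draws $e\in A_j$ with probability $w_e/W_j$ and inserts it into the first set $F_k$ such that $e\notin\cl(X_j\cup F_k)$. After the last step, set
\[
H_j\triangleq F_i,\qquad X_{j+1}\triangleq X_j\cup H_j .
\]
The same element may be drawn several times and enter several sets. Only $F_1,\ldots,F_i$ need to be stored. The idle steps merely keep $\Delta_j$ an integer.

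\medskip
The algorithm never computes $A_j$ explicitly. It keeps a \emph{pool}, initially $E$, which contains all live elements. To draw a live element, it draws from the pool in proportion to the weights. If the result is dead, it deletes that element from the pool and tries again. This gives the required distribution, and there are at most $m$ unsuccessful draws in the whole execution.

\subsection{Analysis of the Algorithm}

The proof of Theorem~\ref{thm:sample} has three parts:
\begin{enumerate}
\item In a single round, the probability that an element is used is bounded in terms of the probability that it dies. The live weight decreases by a fixed factor in expectation.
\item Summing over the rounds gives the bound on $\Pro{e\in B}$.
\item The remaining rank decreases geometrically, which pays for the growth of $J_j$.
\end{enumerate}

We begin with a counting statement about monotone sequences.

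\begin{lemma}\label{lem:count}
Let $h_0\le h_1\le\cdots$ be non-negative integers, and let $\Delta$ and $J$ be positive integers. Choose $i\in[J^2]$ and $u\in\{0,\ldots,J-1\}$ uniformly and independently, and put $\tau=(i+u)\Delta$. Then
\[
\Ex{\#\{0\le s<\tau:\ h_s=i-1\}}\le\Delta\cdot\left(\Pro{h_\tau\ge i}+\frac2J\right).
\]
\end{lemma}

\begin{proof}
For $u\in\{0,\ldots,J\}$ define
\begin{align*}
N(u)&\triangleq\#\left\{(i,s):\ i\in[J^2],\ 0\le s<(i+u)\Delta,\ h_s=i-1\right\},\\
D(u)&\triangleq\#\left\{i\in[J^2]:\ h_{(i+u)\Delta}\ge i\right\}.
\end{align*}
Fix $u\le J-1$ and a pair $(i,s)$ counted by $N(u)$. The pair is determined by $s$. Let $b=\lfloor s/\Delta\rfloor$ and $i'=b-u$. Since $b\le i+u-1$, we have $i'\le i-1=h_s$, and in particular $i'<J^2$. Since $s<(b+1)\Delta$, monotonicity gives
\[
h_{(i'+u+1)\Delta}\ge h_s\ge i'.
\]
So either $i'\le0$, which leaves at most $u+1\le J$ values of $b$, or $i'$ is counted by $D(u+1)$. Each value of $b$ accounts for $\Delta$ values of $s$, and therefore $N(u)\le\Delta\,(J+D(u+1))$. Summing over $u$ and using $D(J)\le J^2$, we obtain
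\[
\sum_{u=0}^{J-1}N(u)\le\Delta\left(2J^2+\sum_{u=0}^{J-1}D(u)\right).
\]
Dividing by $J^3$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:round}
Condition on the execution up to the start of round $j$, and assume that $r_j\ge1$. Then:
\begin{enumerate}
\item for every $e\in A_j$,
\[
\Pro{e\in H_j}\le\left(1+\frac1q\right)\frac{r_j\,w_e}{W_j}\left(\Pro{e\notin A_{j+1}}+\frac2{J_j}\right);
\]
\item $\Ex{W_{j+1}}\le W_j/(1+1/q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Imagine that the steps continue for ever, independently of $(i,u)$, and that the algorithm reads off $F_i$ after $\tau=(i+u)\Delta_j$ steps. An element enters $F_{k+1}$ only if it lies in $\cl(X_j\cup F_k)$. Hence at all times
\[
\cl(X_j\cup F_1)\supseteq\cl(X_j\cup F_2)\supseteq\cdots .
\]
For $e\in A_j$, let $h_s(e)$ be the number of these closures that contain $e$ after $s$ steps. It is finite and non-decreasing in $s$. If step $s+1$ draws $e$, then $e$ is inserted into $F_{h_s(e)+1}$. Moreover, $e\notin A_{j+1}$ if and only if $h_\tau(e)\ge i$.

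For the first statement, fix $(i,u)$. We have $e\in H_j$ exactly when, for some $s<\tau$, it holds that $h_s(e)=i-1$ and step $s+1$ draws $e$. These events are disjoint. Step $s+1$ draws $e$ with probability $w_e/(qW_j)$, independently of the earlier steps. Averaging over $(i,u)$, we get
\[
\Pro{e\in H_j}=\frac{w_e}{qW_j}\cdot\Ex{\#\{0\le s<\tau:\ h_s(e)=i-1\}}.
\]
The sequence $(h_s(e))_{s\ge0}$ is independent of $(i,u)$, so Lemma~\ref{lem:count} applies to each of its realisations. The statement follows since $\Delta_j/q=(1+1/q)\,r_j$.

For the second statement, fix $(i,u)$ again. Given the first $s<\tau$ steps, step $s+1$ inserts an element into one of $F_1,\ldots,F_i$ with probability $w(\{e\in A_j:h_s(e)<i\})/(qW_j)$. The set in this expression always contains $A_{j+1}$. So the expected number of such insertions is at least $\tau\cdot\Ex{W_{j+1}}/(qW_j)$. On the other hand, each $F_k$ has at most $r_j$ elements. Therefore
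\[
\tau\cdot\frac{\Ex{W_{j+1}}}{qW_j}\le i\,r_j,
\]
and it remains to use $\tau\ge i(q+1)r_j$.
\end{proof}

Next we show that the \textsc{Initialisation} step rarely declares a light element heavy.

\begin{lemma}\label{lem:heavy}
For every $e\in E$ it holds that $\Pro{e\in X_1}\le w_e/(q\sigma)$.
\end{lemma}

\begin{proof}
Fix $c$, and write $R^c_e=\lceil UV_e\rceil$ with $V_e$ uniform in $(0,1)$. The variable $\xi_e=-\ln(1-V_e)/w_e$ is exponential with rate $w_e$, and
\[
Y^c_e=\lceil UV_e/w_e\rceil\le U\xi_e+1 .
\]
Let $E_t=\{e:\xi_e\le t\}$. By the greedy algorithm, the minimum $\xi$-weight of a base equals $\int_0^\infty(r-\rk(E_t))\,\mathrm{d}t$. While $r-\rk(E_t)=k\ge1$, the rank increases at rate $w(E\setminus\cl(E_t))\ge\sigma k$. So the expected time spent at the value $k$ is at most $1/(\sigma k)$, and the integral has expectation at most $r/\sigma$. Since $\sigma\le U$, it follows that
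\[
\Ex{\ell_c}\le Ur/\sigma+r\le2Ur/\sigma,\qquad\text{and hence}\qquad\Ex{\ell}\le4Ur/\sigma .
\]
By Markov's inequality, $\Pro{\ell>4qrU/w_e}\le w_e/(q\sigma)$.
\end{proof}

We can now sum over the rounds. For use in Section~\ref{sec:strength} we state the bound in a slightly more general form. For $\gamma>0$, let $B_\gamma$ be the union of $X_1$ and the sets $H_j$ of all rounds with $W_j/r_j\ge\gamma$. Since $W_j/r_j=\phi(\cl(X_j))\ge\sigma$ in every round, we have $B_\sigma=B$.

\begin{lemma}\label{lem:marginal}
For every $\gamma>0$ and $e\in E$,
\[
\Pro{e\in B_\gamma}\le\frac{w_e}{q\sigma}+\left(1+\frac1q\right)^2\frac{w_e}{\gamma}.
\]
\end{lemma}

\begin{proof}
Whether $W_j/r_j\ge\gamma$ holds is determined before round $j$, and $H_j\subseteq A_j$. By Lemma~\ref{lem:round}, the probability that round $j$ adds $e$ to $B_\gamma$ is therefore at most
\[
\left(1+\frac1q\right)\frac{w_e}{\gamma}\left(\Pro{e\in A_j\setminus A_{j+1}}+\frac2{J_j}\right).
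\]
The events $e\in A_j\setminus A_{j+1}$ are disjoint, and $\sum_{j\ge1}2/J_j=\sum_{j\ge1}(q+j)^{-2}\le1/q$. Summing over $j$ and adding the bound of Lemma~\ref{lem:heavy} gives the claim.
\end{proof}

It remains to bound the cost. Let
\[
b_j\triangleq|B^\star\cap A_j|
\]
be the number of live elements of $B^\star$. The base $B^\star$ has at most $|X_j|$ elements in $\cl(X_j)$, so $r_j\le b_j\le r$.

\begin{lemma}\label{lem:cost}
It holds that $\sum_{j\ge1}J_j^4\cdot\Ex{b_j}=O(m+q^{10}r)$. In particular, the algorithm terminates with probability one.
\end{lemma}

\begin{proof}
Let $\theta=(1+1/q)^{-1/2}$ and $a_j=\sqrt{qrm}\cdot\theta^{j-1}$. We first show that
\begin{equation}\label{eq:bj}
\Ex{b_j}\le9a_j .
\end{equation}
The rounds depend on the labels only through $\ell$. Let $A_j(x)$ be the live set that results when the value $x$ is used in place of $\ell$, with the randomness of the rounds independent of the labels. No element of $A_1(x)$ has weight greater than $4qrU/x$. By the second part of Lemma~\ref{lem:round},
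\begin{equation}\label{eq:Ajx}
\Ex{w(A_j(x))}\le\frac{4qrmU}{x}\cdot\theta^{2(j-1)}=\frac{4Ua_j^2}{x}.
\end{equation}

Suppose that $B^\star=B^c$, and let $\bar c$ be the other index, so that $\ell_c\le\ell_{\bar c}=\ell$. The labels of $B^c$ sum to at most $\ell$, so at most $a_j$ of them exceed $\ell/a_j$. Whichever value $c$ takes, we therefore have
\[
b_j\le a_j+\sum_{c\in\{1,2\}}\#\left\{e\in A_j(\ell_{\bar c}):\ Y^c_e\le\ell_{\bar c}/a_j\right\}.
\]
In the term with index $c$, the labels $Y^c$ are independent of $\ell_{\bar c}$ and of $A_j(\ell_{\bar c})$. Moreover, $\Pro{Y^c_e\le t}\le tw_e/U$ for every $t\ge0$. Conditioned on $\ell_{\bar c}=x$, this term has expectation at most
\[
\frac{x}{a_jU}\cdot\Ex{w(A_j(x))}\le4a_j
\]
by~\eqref{eq:Ajx}. This proves~\eqref{eq:bj}.

Since also $b_j\le r$, we have $\Ex{b_j}\le r^{9/10}(9a_j)^{1/10}$. Now $\theta^{1/10}\le\mathrm{e}^{-1/(40q)}$ and
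\[
\sum_{j\ge1}(q+j)^8\,\mathrm{e}^{-(j-1)/(40q)}=O(q^9).
\]
Hence the sum in the lemma is $O\left(q^{181/20}\,r^{19/20}\,m^{1/20}\right)$. By the weighted inequality of arithmetic and geometric means, this is $O(m+q^{181/19}r)=O(m+q^{10}r)$. Finally, round $j$ takes place only if $b_j\ge1$, and $\Ex{b_j}$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample} for matroids]
Lemma~\ref{lem:marginal} with $\gamma=\sigma$ gives $\Pro{e\in B}\le(1+4/q)\,w_e/\sigma$ for the rounded weights. By Lemma~\ref{lem:weights}, the same bound holds for the original weights with the factor $(1+4/q)/(1-1/q)\le1+\eps$. Deleted elements are never used.

The rounding and the \textsc{Initialisation} step run the greedy algorithm four times. The unsuccessful draws cost at most $m$ queries in total. Round $j$ has at most $2J_j^2(q+1)r_j$ steps, of which at most $4J_j^2r_j$ draw an element in expectation. A successful draw costs one query to see that the element is live, and at most $i\le J_j^2$ queries to insert it. The expected number of queries is thus $O\big(m+\sum_jJ_j^4\,\Ex{r_j}\big)$, which is $O(m+r/\eps^{10})$ by Lemma~\ref{lem:cost}.
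\end{proof}

\section{Approximating the Strength}\label{sec:strength}

Every round of the sampler comes with a set $\cl(X_j)$ of ratio $W_j/r_j$. If all these ratios were noticeably larger than $\sigma$, then Lemma~\ref{lem:marginal} would give a packing of value larger than $\sigma$, which is impossible. So one of these sets should be nearly optimal.

\subsection{Algorithm}

We run the sampler $q$ times independently, and add the following step at the start of every round.

\medskip
\textbf{The \textsc{Estimation} step:} Draw from the pool, deleting dead elements as before, until $K_j\triangleq J_j^4$ of the draws have been live. Let $S_j$ be the sum, over all these draws whether live or dead, of the reciprocal of the weight of the pool just before the draw. Put $\widehat W_j\triangleq K_j/S_j$.

\medskip
This step does not change the distribution of the sets $X_j$. Among all rounds of all runs, the algorithm selects one that minimises $\widehat W_j/r_j$. It returns the closure $Z$ of the corresponding set $X_j$ in the original matroid, and computes $\phi(Z)$ for the original weights. If no run has any round, it returns $\cl(\emptyset)$.

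\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:witness}
With probability at least $\eps/16$, a run of the sampler has a round with $W_j/r_j<(1+\eps/4)\,\sigma$.
\end{lemma}

\begin{proof}
Let $\gamma=(1+\eps/4)\sigma$, and let $\mathcal E$ be the event that there is no such round. Take a set $Z^\star$ with $\phi(Z^\star)=\sigma$, and put $C=E\setminus Z^\star$ and $k=r-\rk(Z^\star)$, so that $w(C)=\sigma k$. On the event $\mathcal E$ the set $B_\gamma$ is a base, and so it contains at least $k$ elements of $C$. By Lemma~\ref{lem:marginal},
\[
k\cdot\Pro{\mathcal E}\le\Ex{|B_\gamma\cap C|}\le k\left(\frac1q+\frac{(1+1/q)^2}{1+\eps/4}\right)\le k\left(1-\frac\eps8+\frac4q\right).
\]
Since $4/q\le\eps/25$, we obtain $\Pro{\mathcal E}\le1-\eps/16$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Conditioned on the execution up to the start of round $j$, it holds with probability at least $1-q^2/K_j$ that $1-1/q\le W_j/\widehat W_j\le1+1/q$.
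\end{lemma}

\begin{proof}
Given the past, the $t$-th draw is live with probability $p_t$, equal to $W_j$ divided by the current weight of the pool. The number of live draws minus $\sum_tp_t$ is thus a martingale whose increments have conditional variance at most $p_t$. It stops after at most $m+K_j$ draws, at the value $K_j-W_jS_j$. Hence
\[
\Ex{W_jS_j}=K_j\qquad\text{and}\qquad\Ex{(K_j-W_jS_j)^2}\le\Ex{W_jS_j}=K_j .
\]
As $W_j/\widehat W_j=W_jS_j/K_j$, the claim follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strength} for matroids]
By Lemma~\ref{lem:witness}, some round of some run has ratio below $(1+\eps/4)\sigma$, except with probability $(1-\eps/16)^q<0.002$. All estimates satisfy the bounds of Lemma~\ref{lem:estimate}, except with probability
\[
q\sum_{j\ge1}\frac{q^2}{16(q+j)^8}<0.001 .
\]
If neither exception occurs, then the selected set has rounded ratio at most
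\[
\left(1+\frac\eps4\right)\frac{1+1/q}{1-1/q}\cdot\sigma\le\left(1+\frac\eps2\right)\sigma .
\]
By Lemma~\ref{lem:weights}, its ratio for the original weights is at most $(1+\eps/2)/(1-1/q)\le1+\eps$ times the original strength.

The \textsc{Estimation} step of round $j$ adds $J_j^4\le J_j^4b_j$ successful draws, and each run still has at most $m$ unsuccessful ones. By Lemma~\ref{lem:cost}, each of the $q$ runs makes $O(m+r/\eps^{10})$ queries in expectation. The final closure costs $m$ more.
\end{proof}

\section{Linear Time for Graphs}\label{sec:graph}

In a graph, contracting $X_j$ leaves $r_j+1$ \emph{supernodes}, and an edge is live when its endpoints lie in different supernodes. We cannot afford to relabel all edges in every round, and a general union--find structure would cost an inverse Ackermann factor. We avoid both by means of the tree $B^\star$, which is known in advance and has few live edges. We use the following results.

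\begin{lemma}[\cite{KKT95}]\label{lem:mst}
A minimum spanning forest of a multigraph with $n$ vertices and $m$ edges can be computed in $O(m+n)$ expected time, using only comparisons of the edge keys.
\end{lemma}

\begin{lemma}[\cite{GT85}]\label{lem:uf}
Let a tree on $n$ vertices be given in advance, and start from the partition into singletons. Suppose that each operation either unites the sets containing the endpoints of a tree edge, or finds the representative of the set containing a vertex. Then $k$ operations can be executed on-line in $O(n+k)$ time.
\end{lemma}

\begin{lemma}[\cite{HT84}]\label{lem:lca}
After linear-time preprocessing of a rooted tree, a lowest common ancestor can be found in constant time.
\end{lemma}

\subsection{Implementation}

\textbf{The pool:} We use a deletion-only version of a standard structure~\cite{HMM93}. Store the edges with $2^c\le w_e<2^{c+1}$ in an array of current length $n_c$, and delete an edge by moving the last entry of its array into its place. There are $O(\log(qm))$ arrays. Let $\Phi=\sum_cn_c2^c$. At the start, and whenever $\Phi$ has halved since the last time, record the lengths $\widehat n_c$ and the sum $\widehat\Phi$, and build an alias table~\cite{Vos91} for the distribution $\widehat n_c2^c/\widehat\Phi$. All these tables take $O(\log^2(qm))=O(m+q)$ time in total.

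To draw an edge, choose $c$ from the table and a position uniformly from $[\widehat n_c]$. If the position still holds an edge $e$, accept it with probability $w_e/2^{c+1}$. Repeat until an edge is accepted. One attempt accepts $e$ with probability $w_e/(2\widehat\Phi)$, and accepts some edge with probability at least $\Phi/(2\widehat\Phi)\ge1/4$. So a draw has the right distribution and takes constant expected time.

\medskip
\textbf{The supernodes:} The dead edges of $B^\star$ divide the vertices into $b_j+1$ connected \emph{pieces}, each of which lies inside one supernode. We maintain the pieces by Lemma~\ref{lem:uf}, applied to $B^\star$. We also keep a list of the pieces and a list of the live edges of $B^\star$. Each piece stores the number, in $[r_j+1]$, of its supernode. The supernode of a vertex is then obtained with one find operation. Setting this up for $X_1$ takes $O(n)$ time.

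At the end of round $j$ we compute the components of $H_j$ on the supernodes and number them. We update the number stored at every piece. We then scan the live edges of $B^\star$ and unite the pieces at the ends of each edge that has died. This takes $O(b_j)$ operations.

\medskip
\textbf{The forests:} In round $j$ we first perform all the steps, and record the draws as a multigraph on the supernodes, keyed by their time. Then $F_1$ is the minimum spanning forest of this multigraph, $F_2$ is the minimum spanning forest of the remaining draws, and so on. Indeed, Kruskal's algorithm on the draws rejected by $F_1,\ldots,F_{k-1}$ is exactly the insertion rule for $F_k$. We compute $F_1,\ldots,F_i$ by Lemma~\ref{lem:mst}.

\subsection{Analysis of the Implementation}

\begin{proof}[Proof of Theorems~\ref{thm:sample} and~\ref{thm:strength} for graphs]
The implementation does not change the distribution of the output, so we only have to bound the time. The rounding and the \textsc{Initialisation} step consist of four spanning forest computations on integers of $O(1)$ words, and take $O(m)$ expected time. The unsuccessful draws take $O(m)$ expected time in total.

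Round $j$ has $O(qJ_j^2r_j)$ steps, and $O(J_j^2r_j)$ successful draws in expectation. It computes at most $J_j^2$ spanning forests of these draws, and spends $O(b_j)$ operations on the pieces. As $q\le J_j$ and $r_j\le b_j$, its expected cost is $O(J_j^4b_j)$. The counters of the round fit in $O(1)$ words when $j\le(qm)^2$. By~\eqref{eq:bj}, later rounds are reached with exponentially small probability, and contribute only $O(1)$ even with multi-word arithmetic. Lemma~\ref{lem:cost} now bounds the expected time of one run by $O(m+n/\eps^{10})$. This proves Theorem~\ref{thm:sample}.

For Theorem~\ref{thm:strength} we replace the \textsc{Estimation} step by an exact computation at the end of each run. Form the rooted tree whose leaves are the vertices and whose other nodes are the supernodes of all rounds, including the final one. The parent of a vertex is its supernode in round $1$, and the parent of a supernode is the supernode containing it one round later. This tree has $O(n+\sum_jr_j)$ nodes. The lowest common ancestor of the endpoints of an edge tells us when the edge died. By Lemma~\ref{lem:lca} and suffix sums, we obtain all the values $W_j$ in $O(m+\sum_jr_j)$ time.

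We return the partition into supernodes with the smallest value of $W_j/r_j$, or the partition into singletons if no run has any round. Its ratio for the original weights takes one more pass over the edges. The proof in Section~\ref{sec:strength} applies with $\widehat W_j=W_j$, and the $q$ runs take $O(m/\eps+n/\eps^{11})$ expected time.
\end{proof}

\end{document}
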